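\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\F_q}
\newcommand{\fqm}{\F_{q^m}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathrm{N}}

\title{Quotients of skew polynomial rings and the hardness of decoding in the rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that decoding and computing the minimum distance of $\fqm$-linear rank-metric codes are NP-complete under deterministic reductions, for every fixed $q$. This removes the randomness from a theorem of Gaborit and Z\'emor. Both problems are NP-complete for every fixed weight $t\ge2$, and both are NP-hard to approximate within any constant factor. Recognising maximum rank distance (MRD) codes is coNP-complete. Finally, under the Exponential Time Hypothesis, codes of length $n=m$ cannot be decoded in time $2^{O(m^{2-\varepsilon})}$ for any $\varepsilon>0$, so the quadratic exponent of the known attacks is essentially optimal in the worst case.
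\end{abstract}

\section{Introduction}

This paper concerns the computational complexity of \emph{$\fqm$-linear rank-metric codes}. These are subspaces of $\fqm^n$, where the weight of a vector is the dimension of the $\fq$-span of its coordinates. The problem of decoding such a code, usually called \emph{rank syndrome decoding}, is the basis of rank-metric cryptography; see the surveys \cite{Bartz,WGR}.

In the Hamming metric, decoding was proved NP-complete by Berlekamp, McEliece and van Tilborg \cite{BMT}, and the minimum distance problem by Vardy \cite{Vardy}. Decoding matrix codes which are only $\fq$-linear is the MinRank problem, which is also NP-complete \cite{BFS}. For $\fqm$-linear codes, Gaborit and Z\'emor \cite{GZ} gave \emph{randomised} reductions from the two Hamming problems. Whether these problems are NP-hard in the usual, deterministic, sense is a well-known question in the area (see \cite{Bartz,WGR}), and to the best of our knowledge it has remained open.

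We answer it with the help of classical cases of a degree bound used in the construction of division algebras and MRD codes by Sheekey \cite{Sheekey} and by Lobillo, Santonastaso and Sheekey \cite{LSS}. There, a skew polynomial of small degree is shown to lose little rank modulo an irreducible central polynomial, and its coefficients are tied together by additive maps in order to exclude the remaining degenerations. We use degree bounds to force the unknowns of a decoding problem into a subfield, and then a device resembling this tying of coefficients to impose arbitrary $\fq$-linear conditions on them. The degree bounds take the place of the random choices in \cite{GZ}.

Throughout, $q$ is a fixed prime power, and all reductions are deterministic polynomial-time many-one reductions. We obtain the following results.
\begin{itemize}
\item Deciding whether a code, or a coset of a code, contains a nonzero vector of weight at most $t$ is NP-complete for every fixed $t\geq2$, and can be done in polynomial time for $t\le1$ (cf.\ Theorem \ref{th:fixed}).
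\item For every fixed $k\ge2$, deciding whether a code of dimension $k$ is MRD is coNP-complete. Maximum-likelihood decoding of Gabidulin codes is NP-hard (cf.\ Theorem \ref{th:mrd} and Corollary \ref{cor:gab}).
\item The minimum distance and the distance from a vector to a code are NP-hard to approximate within any constant factor, even when $m$ is prime (cf.\ Theorem \ref{th:approx}).
\item A formula with $N$ clauses can be encoded in a decoding problem of any fixed rate with $n=m=N^{1/2+o(1)}$. Under the Exponential Time Hypothesis, this rules out decoding in time $2^{O(m^{2-\varepsilon})}$ (cf.\ Theorem \ref{th:eth}).
\end{itemize}
The algebraic tools are prepared in Sections \ref{sec:skew} and \ref{sec:tools}, and the problems are defined in Section \ref{sec:problems}.

\section{Skew polynomial rings}\label{sec:skew}

Let $\LL/\K$ be an extension of finite fields of degree $\ell$, and let $\sigma$ generate $\Gal(\LL/\K)$. The \textbf{skew polynomial ring} $R=\LL[x;\sigma]$ consists of the polynomials $\sum a_ix^i$ over $\LL$, multiplied according to the rule $xa=a^\sigma x$. If $F(y)\neq y$ is a monic irreducible polynomial of degree $s$ over $\K$, with constant coefficient $F_0$, then
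\[
R/RF(x^\ell)\cong M_\ell\bigl(\K[y]/(F(y))\bigr).
\]
Hence every $a\in R$ has a rank $\rk(a)$ modulo $F(x^\ell)$.

\begin{theorem}[see \textnormal{\cite[Theorem 5]{Sheekey} and \cite[Section 3.2]{LSS}}]\label{th:rank}
Let $0\le k\le\ell$, and let $a=\sum a_ix^i\in R$ be nonzero of degree at most $sk$. Then $\rk(a)\ge\ell-k$. If equality holds, then $\deg(a)=sk$ and
\[
\N_{\LL/\K}(a_0)/\N_{\LL/\K}(a_{sk})=(-1)^{sk(\ell-1)}F_0^k.
\]
\end{theorem}

We only need the two boundary cases $\ell=1$ and $s=1$, both of which are classical, and we shall use them in combination.

\begin{corollary}\label{cor:degree}
Let $\theta$ have minimal polynomial $F(y)$ of degree $s$ over a finite field $\LL$.
\begin{enumerate}[(i)]
\item If $a\in\LL[y]$ is nonzero, $\deg(a)\le s$ and $a(\theta)=0$, then $\deg(a)=s$ and $a_0=F_0a_s$.
\item Let $A(y)$ be a matrix over $\LL[y]$ with $w$ columns and entries of degree at most $\Delta$. If $w\Delta<s$, then the rank of $A(y)$ over $\LL(y)$ equals the rank of $A(\theta)$ over $\LL(\theta)$.
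\end{enumerate}
\end{corollary}
\begin{proof}
In (i), $a$ is a scalar multiple of $F$. For (ii), apply (i) to the minors.
\end{proof}

When $F(y)=y-1$, the element $a=\sum a_ix^i$ acts on $\LL$ as the $\K$-linear map $z\mapsto\sum a_iz^{\sigma^i}$.

\begin{corollary}\label{cor:kernel}
The kernel of a nonzero $a\in R$ of degree less than $k$ has $\K$-dimension less than $k$. Conversely, every $\K$-subspace of $\LL$ of dimension less than $k$ is annihilated by such an element.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{th:rank}. The second amounts to solving fewer than $k$ homogeneous $\LL$-linear equations in $k$ unknowns.
\end{proof}

\section{Subspaces and linear maps arising from quotients}\label{sec:tools}

\subsection{Sidon spaces}

An $\fq$-subspace $B$ of $\fqm$ is a \textbf{Sidon space} if $\dim_{\fq}(B\cap\alpha B)\le1$ for every $\alpha\in\fqm\setminus\fq$. The following examples are due to Roth, Raviv and Tamo \cite{RRT}. We include the proof, which uses the same twist of the extreme coefficients as the codes of \cite{Sheekey,LSS}.

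\begin{lemma}\label{lm:sidon}
Let $\LL=\F_{q^\ell}$ and $\fqm=\LL(\theta)$, where $\theta$ has minimal polynomial $F(y)$ of degree $s$ over $\LL$. Assume that $s\geq3$, or that $s=2$ and $\N_{\LL/\fq}(F_0)\ne1$. Then $B=\{u+\theta u^q:u\in\LL\}$ is a Sidon space of dimension $\ell$.
\end{lemma}
\begin{proof}
Put $b_u(y)=u+u^qy$. Suppose that $b_u(\theta)=\alpha b_v(\theta)$ and $b_{u'}(\theta)=\alpha b_{v'}(\theta)$, where $u,v,u',v'\in\LL^*$ and $\alpha\notin\fq$. The polynomial $a=b_ub_{v'}-b_{u'}b_v$ vanishes at $\theta$ and has the form $a_0+a_1y+a_0^qy^2$. If $a\neq0$, then Corollary \ref{cor:degree}(i) gives $s=2$ and $a_0=F_0a_0^q\ne0$, so $\N_{\LL/\fq}(F_0)=1$. Hence $a=0$.

Dividing by $uv'=u'v$, we get
\[
(1+u^{q-1}y)(1+v'^{\,q-1}y)=(1+u'^{\,q-1}y)(1+v^{q-1}y).
\]
If $u^{q-1}=v^{q-1}$, then $u\in\fq v$ and $\alpha\in\fq$. So $u^{q-1}=u'^{\,q-1}$, that is, $u'\in\fq u$.
\end{proof}

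\subsection{Subspaces with almost independent multiples}

For approximation problems we need many subspaces whose sum stays almost direct, however they are rescaled.

\begin{proposition}\label{prop:blocks}
Let $b\ge2$, let $b\le p_1<\dots<p_n$ be primes, and let $\fqm=\fq(\theta)$ with $m>nbp_n$. Define $V_i=\langle\theta^{ap_i}:0\le a<b\rangle_{\fq}$. If $c\in\fqm^n$ has exactly $w$ nonzero coordinates, then
\[
wb-\binom w2\le\dim_{\fq}(c_1V_1+\dots+c_nV_n)\le wb.
\]
\end{proposition}
\begin{proof}
Let $I=\{i:c_i\ne0\}$, $A_i=\{ap_i:0\le a<b\}$ and $\widetilde V_i=\langle y^e:e\in A_i\rangle_{\fq}$. Consider
\[
Z=\Bigl\{(f_i)\in\prod_{i\in I}\widetilde V_i:\ \sum_{i\in I}c_if_i(\theta)=0\Bigr\}.
\]
The dimension in the statement is $wb-\dim_{\fq}Z$, so we must show that $\dim_{\fq}Z\le\binom w2$.

Suppose that the $\fq(y)$-span of $Z$ contains the $i$-th unit vector. Apply Corollary \ref{cor:degree}(ii) to a matrix whose rows span $Z$, with and without this extra row. It follows that the unit vector lies in the $\fqm$-span of the values of $Z$ at $\theta$. These values are orthogonal to $(c_i)_{i\in I}$, so $c_i=0$, a contradiction.

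Thus the orthogonal complement of $Z$ in $\fq(y)^I$ lies in no coordinate hyperplane. As $\fq(y)$ is infinite, this complement contains a vector $(g_i)_{i\in I}$ of nonzero polynomials. Now $Z$ lies in the kernel of the map $(f_i)\mapsto\sum g_if_i$ on $\prod\widetilde V_i$. The image of this map contains a polynomial of every degree in $\bigcup_{i\in I}(\deg(g_i)+A_i)$. Two of these $w$ sets share at most one element, because $ap_i=a'p_j$ with $i\neq j$ and $|a|,|a'|<b$ forces $a=0$. So the image has dimension at least $wb-\binom w2$, and the kernel has dimension at most $\binom w2$.
\end{proof}

\subsection{Permuting the entries of a matrix}\label{ssec:routing}

Fix $h\ge2$, and index rows and columns by $0,\dots,h-1$. Let $f_0,\dots,f_{h-1}$ be distinct monic irreducible polynomials over $\fq$ of the smallest possible degrees, and let $D$ be the sum of their degrees. Then $h\le D=O(h\log h)$. Let $\LL=\fq(\vartheta)$ have degree $\ell\ge2D$ over $\fq$. For $u\in\fq^h$ put
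\[
\iota(u)=\sum_a u_a\vartheta^a.
\]
For $X\in M_h(\fq)$, let $\iota(X)\in\LL^h$ be the row vector obtained by applying $\iota$ to each column. Maps $\LL\to\LL$ act on $\LL^h$ coordinatewise.

\begin{definition}
A linear map $\Lambda$ on $M_h(\fq)$ is \textbf{monomial} if it permutes the $h^2$ entries and then multiplies each of them by a scalar, possibly zero. It is \textbf{simple} if there exist $\fq$-linear maps $P,P':\LL\to\LL$ and $G\in M_h(\LL)$ such that $\iota(\Lambda X)=P'\bigl(P(\iota(X))\,G\bigr)$ for all $X$.
\end{definition}

The next proof uses a reverse multiplication-friendly embedding, in the sense of \cite{CCXY}, and the standard three-stage routing of a permutation.

\begin{proposition}\label{prop:routing}
Every monomial map is a composition of five simple maps, which can be computed in polynomial time.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:degree}(i), a polynomial over $\fq$ of degree less than $2D$ can be recovered $\fq$-linearly from its value at $\vartheta$.

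First consider a \emph{row map}, given by $(\Lambda X)_{aj}=\sum_iX_{ai}A^{(a)}_{ij}$ for arbitrary $A^{(0)},\dots,A^{(h-1)}\in M_h(\fq)$. For $u\in\fq^h$, let $\varphi_u$ be the polynomial of degree less than $D$ with $\varphi_u\equiv u_a\pmod{f_a}$ for all $a$. Choose $P$ with $P(\iota(u))=\varphi_u(\vartheta)$, and put $G_{ij}=\varphi_v(\vartheta)$, where $v=(A^{(a)}_{ij})_a$. The $j$-th coordinate of $P(\iota(X))G$ is the value at $\vartheta$ of a polynomial of degree less than $2D$, whose residue modulo $f_a$ is $(\Lambda X)_{aj}$. So row maps are simple.

Next consider the \emph{shear} $S$, which moves the entry in position $(a,j)$ to position $(a+j \bmod h,j)$. It is simple: multiply the $j$-th coordinate of $\iota(X)$ by $\vartheta^j$, recover the polynomial, and reduce it modulo $y^h-1$. Using $\vartheta^{h-j}$ instead shows that $S^{-1}$ is simple.

Finally let $\pi$ be a permutation of the positions. Form the $h$-regular bipartite multigraph which has, for each position $c$, an edge from the row of $c$ to the row of $\pi(c)$. By K\"onig's theorem it has a proper edge colouring by $\mathbb Z/h\mathbb Z$, which can be found in polynomial time. Move an entry whose edge has colour $d$ along its row to the diagonal $\{(a,j):a+j\equiv d\}$. Then move it along this diagonal to its final row, and along that row to its final position. Each stage is a permutation, since the colouring is proper. The first and last stages are row maps, and the second has the form $S^{-1}\Lambda S$ with $\Lambda$ a row map. The scalars can be absorbed into the last row map.
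\end{proof}

\section{Rank-metric codes and decoding problems}\label{sec:problems}

\subsection{Rank-metric codes}

The \textbf{support} of $c\in\fqm^n$ is the $\fq$-span of its coordinates, and its dimension is the \textbf{weight} $\wt(c)$. Multiplying $c$ by a nonzero scalar does not change its weight. A \textbf{code} is an $\fqm$-subspace $\C$ of $\fqm^n$. We write $d(\C)$ for the least weight of a nonzero codeword, and $d(w,\C)$ for the least weight in the coset $w+\C$.

If $n\le m$ and $\C$ has dimension $k$, then $d(\C)\le n-k+1$, and $\C$ is an \textbf{MRD code} when equality holds. If $g\in\fqm^n$ has weight $n$, then the vectors $(g_i^{q^j})_i$ with $0\le j<k\le n$ generate a \textbf{Gabidulin code} \cite{Gabidulin}. It is MRD by Corollary \ref{cor:kernel}.

We study the following two problems, both of which lie in NP.
\begin{itemize}
\item \textsc{Rank Decoding}: given $\fqm$, a generator matrix of $\C$, a vector $w$ and an integer $t$, decide whether $d(w,\C)\le t$.
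\item \textsc{Rank Distance}: given $\fqm$, a generator matrix of $\C$ and an integer $t$, decide whether $d(\C)\le t$.
\end{itemize}
By linear algebra, the first is equivalent to its formulation in terms of a syndrome. As the characteristic is fixed, an irreducible polynomial of given degree over a given finite field can be found in deterministic polynomial time \cite{Shoup}. The usual representations of a finite field can also be converted into each other in deterministic polynomial time \cite{Lenstra}. So all fields below can be constructed efficiently.

\subsection{Known hardness results}

The \textbf{Exponential Time Hypothesis} (ETH), together with the sparsification lemma \cite{IPZ}, implies that satisfiability of $3$-CNF formulas with $N$ clauses cannot be decided in time $2^{o(N)}$. For the Hamming metric we use the following.

\begin{theorem}[see \textnormal{\cite{ABSS,CW}}]\label{th:hamming}
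For linear codes over $\fq$ with the Hamming metric, the distance from a vector to a code and the minimum distance are NP-hard to approximate within any constant factor, under deterministic reductions.
\end{theorem}

We shall view a formula with $N$ clauses, and at most $3N$ variables, as a system of equations over $\fq$. Write a negated variable $x$ as $1-x$. Take the equation $x(1-x)=0$ for each variable, and for each clause $l_1\vee l_2\vee l_3$ take a new variable $z$ and the equations
\begin{equation}\label{eq:gates}
(1-l_1)(1-l_2)=z,\qquad z(1-l_3)=0.
\end{equation}
We call these at most $5N$ equations the \textbf{gates}. They have a solution if and only if the formula is satisfiable, and all their solutions take values in $\{0,1\}$. The next lemma is the usual linearisation argument for MinRank; compare \cite{BFS}.

\begin{lemma}\label{lm:rankone}
Given a formula with $N\geq1$ clauses, in polynomial time we can either find that it is unsatisfiable, or compute linearly independent matrices $M_0,\dots,M_K\in M_r(\fq)$, with $2\le r=O(N)$, such that:
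\begin{enumerate}[(i)]
\item if the formula is satisfiable, then $M_0+\langle M_1,\dots,M_K\rangle_{\fq}$ contains a matrix of rank one;
\item otherwise $\M=\langle M_0,\dots,M_K\rangle_{\fq}$ contains no matrix of rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_{r-1}$ be the variables of the gates. Add the equations $x_i^2=x_i$, homogenise with a variable $x_0$, and replace each $x_ix_j$ by $X_{ij}$. This defines a space $\M$ of symmetric matrices. A solution $x$ with $x_0=1$ gives $x^\top x\in\M$, which has rank one and $X_{00}=1$. Conversely, a matrix of rank one in $\M$ has the form $\mu x^\top x$ with $\mu\neq0$ and $x\ne0$. Since $x_i^2=x_0x_i$ for all $i$, we have $x_0\neq0$, and $x/x_0$ is a solution. If $X_{00}$ vanishes on $\M$, the formula is unsatisfiable. Otherwise choose a basis of $\M$ with $(M_0)_{00}=1$ and $(M_j)_{00}=0$ for $j\geq1$.
\end{proof}

\section{New deterministic reductions}

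\subsection{Vectors of fixed weight}

Fix $t\ge2$, put $T=t-1$, and let $M_0,\dots,M_K$ be as in Lemma \ref{lm:rankone}. Let $\ell$ be the least integer with $\ell\ge T+r$ and $3\nmid\ell$, and put $m=4\ell$. By Lemma \ref{lm:sidon}, $\fqm$ contains a Sidon space $B$ of dimension $\ell$. Choose $V\oplus W\subseteq B$, where $V$ has a basis $v=(v_1,\dots,v_T)$ and $W$ has a basis $\omega=(\omega_1,\dots,\omega_r)$. For $X\in M_r(\fq)$, the vector $\omega X\in W^r$ has weight $\rk(X)$. We define
\begin{equation}\label{eq:code}
\C=\Bigl\{c(x)=\Bigl(x_0v,\ x_1v,\ \dots,\ x_Kv,\ \sum_{j=0}^Kx_j\,\omega M_j\Bigr):x\in\fqm^{K+1}\Bigr\}.
\end{equation}
For $u\in\fq^{K+1}$ write $M(u)=\sum u_jM_j$. As $V\cap W=0$, we have
\begin{equation}\label{eq:rational}
\wt(c(u))=T+\rk(M(u))\qquad\text{for }0\ne u\in\fq^{K+1}.
\end{equation}

\begin{proposition}\label{prop:sound}
We have $d(\C)\ge2$. Moreover, $d(\C)\le t$ if and only if $\M$ contains a matrix of rank one.
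\end{proposition}
\begin{proof}
Let $x\neq0$, let $A$ be the support of $x$, and let $U$ be the support of $c(x)$. After scaling we may assume that $1\in A$. Note that $av_i\in U$ for all $a\in A$ and all $i$. If $\dim A=1$, then \eqref{eq:rational} applies and $\dim U\ge t$. Otherwise $\dim U\ge\dim A\ge2$. This proves the first claim, and \eqref{eq:rational} gives the ``if'' part of the second.

Suppose now that $\dim U\le T+1$. If $\dim A=1$, then $M(x)$ has rank one. So let $\alpha\in A\setminus\fq$. The Sidon property gives
\[
T+1\ge\dim U\ge\dim(V+\alpha V)\ge\max\{2,\,2T-1\}.
\]
Hence $T\le2$ and $U=V+\alpha V$.

We claim that $\dim A=2$. This is clear for $T=1$. If $T=2$ and $\dim A\geq3$, then $Av_1=Av_2=U$ has dimension $3$. So $A$ is a vector space over $\fq(v_2/v_1)\ne\fq$, and this field has degree $3$ over $\fq$. That is impossible, as $3\nmid m$.

Thus $x=u+\alpha u'$ with $u,u'\in\fq^{K+1}$ and $u'\neq0$. Put $z=\omega M(u)$ and $z'=\omega M(u')$. Since $z_i+\alpha z_i'\in U$, there are $a_i,a_i'\in V$ with
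\[
z_i-a_i=-\alpha(z_i'-a_i').
\]
All the elements $z_i'-a_i'$ therefore lie in $B\cap\alpha^{-1}B$, which has dimension at most one. Projecting onto $W$ along $V$ gives $\wt(z')\le1$. So the nonzero matrix $M(u')$ has rank one.
\end{proof}

\begin{theorem}\label{th:fixed}
For every fixed $t\ge2$, \textsc{Rank Decoding} and \textsc{Rank Distance} are NP-complete. Under ETH, neither can be solved in time $2^{o(m)}n^{O(1)}$. For $t\le1$, both can be solved in polynomial time.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:rankone} and Proposition \ref{prop:sound}, the formula is satisfiable if and only if $d(\C)\le t$.

For decoding, let $\C_0=\{c(x):x_0=0\}$ and $w=c(1,0,\dots,0)$. If the formula is satisfiable, then $d(w,\C_0)\le t$ by Lemma \ref{lm:rankone}(i) and \eqref{eq:rational}. Otherwise $d(w,\C_0)\ge d(\C)>t$. In both reductions $m=O(N)$ and $n=N^{O(1)}$, which gives the claim on ETH.

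The case $t=0$ is trivial. A vector has weight one exactly when it is a nonzero multiple of a nonzero vector in $\fq^n$. So, for any code $\C$, we have $d(\C)\le1$ if and only if $\C\cap\fq^n\ne0$. For $w\notin\C$, we have $d(w,\C)\le1$ if and only if $(\C+\fqm w)\cap\fq^n\not\subseteq\C$. Both conditions can be tested by linear algebra over $\fq$.
\end{proof}

\subsection{Recognising MRD codes}

\begin{theorem}\label{th:mrd}
For every fixed $k\ge2$, deciding whether a given code of dimension $k$ and length at most the extension degree is MRD is coNP-complete.
\end{theorem}
\begin{proof}
A nonzero codeword of small weight certifies that a code is not MRD, so the problem lies in coNP.

Let $\C\subseteq\fqm^n$ be the code \eqref{eq:code} for $t=k$. Its codimension is $e=(K+1)(T-1)+r\ge k$. Put $\K=\fqm$ and $\LL=\F_{q^{me}}$, and let $\sigma:z\mapsto z^{q^m}$. Identify $\K^e$ with $\LL$, so that the columns of a parity-check matrix of $\C$ become elements $g_1,\dots,g_n\in\LL$. These span $\LL$ over $\K$. They are $\fq$-independent because $d(\C)\ge2$; in particular $n\le me$. Let $U$ be their $\fq$-span, and define
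\[
\mathcal D=\{(a(g_1),\dots,a(g_n)):a\in\LL[x;\sigma],\ \deg(a)<k\}\subseteq\LL^n.
\]
By Corollary \ref{cor:kernel} and $e\ge k$, no nonzero $a$ of degree less than $k$ vanishes on $U$. So $\mathcal D$ has dimension $k$.

The codeword defined by $a$ has weight $n-\dim_{\fq}(U\cap\ker a)$. By Corollary \ref{cor:kernel} again, $\mathcal D$ fails to be MRD if and only if $U$ contains $k$ elements which are independent over $\fq$ and dependent over $\K$. This says that some nonzero $\K$-linear combination of $k$ independent vectors of $\fq^n$ lies in $\C$, that is, $d(\C)\le k$. Hence $\mathcal D$ is MRD if and only if the formula is unsatisfiable.
\end{proof}

\begin{corollary}\label{cor:gab}
\textsc{Rank Decoding} is NP-complete even for Gabidulin codes of dimension one.
\end{corollary}
\begin{proof}
Take $k=2$ above. The vector $g=(g_1,\dots,g_n)$ has weight $n$, so $\LL g$ is a Gabidulin code. As $\mathcal D=\LL g+\LL g^\sigma$, we have $d(g^\sigma,\LL g)\le n-2$ if and only if $\mathcal D$ is not MRD.
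\end{proof}

\subsection{Approximation}

\begin{theorem}\label{th:approx}
Both $d(\C)$ and $d(w,\C)$ are NP-hard to approximate within any constant factor, even when $m$ is prime.
\end{theorem}
\begin{proof}
Let $\C_0\subseteq\fq^n$ be a linear code, with $n\geq2$, and let $w_0\in\fq^n$. Apply Proposition \ref{prop:blocks} with $b=n^2$, with the first $n$ primes exceeding $b$, and with the least prime $m>nbp_n$. All these numbers are polynomial in $n$. Let $v^{(i)}$ be a basis of $V_i$, and consider the $\fqm$-linear map
\[
\Psi:\fqm^n\to\fqm^{nb},\qquad c\mapsto(c_1v^{(1)},\dots,c_nv^{(n)}).
\]
Since $\binom n2<b$, the Hamming weight of any $c\in\fqm^n$ is exactly $\lceil\wt(\Psi(c))/b\rceil$.

Let $\C_1$ be the $\fqm$-span of $\C_0$. An $\fq$-linear functional $\fqm\to\fq$, applied coordinatewise, maps $\C_1$ into $\C_0$ and does not increase Hamming weights. We can choose it so that it does not annihilate a given nonzero codeword, or so that it fixes $1$. Hence passing from $\C_0$ to $\C_1$ changes neither the minimum Hamming distance nor the Hamming distance from $w_0$. With $\C=\Psi(\C_1)$, these two numbers are therefore
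\[
\lceil d(\C)/b\rceil\qquad\text{and}\qquad\lceil d(\Psi(w_0),\C)/b\rceil.
\]
Multiplicative gaps are preserved up to a factor of $2$, and Theorem \ref{th:hamming} gives the result.
\end{proof}

\section{A lower bound for codes of length $n=m$}

Trying all supports of dimension $t$ solves \textsc{Rank Decoding} in time $q^{t(m-t)}(nm)^{O(1)}$, and $t(m-t)\le m^2/4$. The refinements in \cite{GRS} improve the constant in this exponent. We now show that its order cannot be improved by a power of $m$.

\begin{theorem}\label{th:eth}
Fix $0<\kappa<1$. There is a reduction which maps a $3$-CNF formula with $N$ clauses to an instance of \textsc{Rank Decoding} with $n=m\le N^{1/2+o(1)}$ and $\dim\C=\lfloor\kappa n\rfloor$. Hence, under ETH, such instances cannot be solved in time $2^{O(m^{2-\varepsilon})}$ for any $\varepsilon>0$.
\end{theorem}

We first pack all the gates into one matrix product. For this we use the construction of Ruzsa and Szemer\'edi \cite{RS}, which is based on Behrend's theorem \cite{Behrend}: there is a subset of $\{1,\dots,H\}$ of size $H^{1-o(1)}$ with no nontrivial three-term arithmetic progression. Behrend's set can be computed in time polynomial in $H$.

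\begin{lemma}\label{lm:product}
Given a formula with $N$ clauses, we can compute $h\le N^{1/2+o(1)}$, monomial maps $\Lambda_0,\dots,\Lambda_4$ on $M_h(\fq)$ and matrices $B_1,B_2,B_3$ in polynomial time, such that the formula is satisfiable if and only if there are $X,Y,Z,Z'\in M_h(\fq)$ with
\begin{gather}
X=\Lambda_0X,\quad Z=\Lambda_1X+B_1,\quad Z'=\Lambda_2X+B_2,\quad\Lambda_4Y=\Lambda_3X+B_3,\label{eq:linear}\\
Y=ZZ'.\label{eq:product}
\end{gather}
\end{lemma}
\begin{proof}
Each gate $g$ has the form $a_gb_g=c_g$. Each of its three terms is $\alpha x+\beta$ for one variable $x$ and some $\alpha,\beta\in\fq$, possibly zero. Let $\Sigma\subseteq\{1,\dots,H\}$ be Behrend's set, with $H$ minimal such that $H|\Sigma|\ge5N$, and put $h=3H$. Assign to the gates distinct triples
\[
(i_g,j_g,k_g)=(i,\,i+\delta,\,i+2\delta),\qquad0\le i<H,\quad\delta\in\Sigma.
\]
Any two entries of a triple determine it.

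As $h^2\geq 15N$, we can give each term of each gate its own position in $X$, to hold the value of its variable. Let $\Lambda_0$ permute cyclically the positions which belong to the same variable. Choose the other maps and matrices so that:
\begin{itemize}
\item $\Lambda_1X+B_1$ has $a_g$ in position $(i_g,j_g)$;
\item $\Lambda_2X+B_2$ has $b_g$ in position $(j_g,k_g)$;
\item $\Lambda_3X+B_3$ has $c_g$ in position $(i_g,k_g)$, and $\Lambda_4Y$ agrees with $Y$ there;
\end{itemize}
and so that all other entries of these four matrices are zero.

If $Z_{i_gj}Z'_{jk_g}\ne0$, then $j-i_g$ and $k_g-j$ lie in $\Sigma$ and have average $j_g-i_g\in\Sigma$. So $j=j_g$, and $(ZZ')_{i_gk_g}=a_gb_g$. Thus \eqref{eq:linear} and \eqref{eq:product} say precisely that $X$ records a solution of the gates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eth}]
Take the system of Lemma \ref{lm:product}, and use the notation of Section \ref{ssec:routing}. The degree $\ell$ of $\LL$ is specified below.

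\smallskip
\emph{Step 1: equations over $\LL$.} Replace $X,Y,Z,Z'$ by unknown vectors $\xi,\eta,\zeta,\zeta'\in\LL^h$. The condition that $\xi$ has the form $\iota(X)$ is the equation $\xi=P(\xi)$, where $P$ is an $\fq$-linear projection onto $\iota(\fq^h)$. Impose it on all four vectors. By Proposition \ref{prop:routing}, each $\Lambda_i$ is a composition of five simple maps. Introduce a new unknown vector in $\LL^h$ for the result of each application of a map $P$ or $P'$.

Collect all unknowns in $u\in\LL^k$, where $k$ is an absolute constant times $h$. Then \eqref{eq:linear} becomes a system
\begin{equation}\label{eq:twisted}
\psi_a(u)=P_a(\phi_a(u)),\qquad a=1,\dots,p.
\end{equation}
Here $p$ is an absolute constant, the maps $\phi_a,\psi_a:\LL^k\to\LL^h$ are $\LL$-affine, and the maps $P_a:\LL\to\LL$ are $\fq$-linear. We take $\ell=\max\{2D,k+h\}=O(h\log h)$.

\smallskip
\emph{Step 2: a weight condition.} Let $\fqm=\LL(\theta)$ have degree $s$ over $\LL$, where $s\ge4p+7$ is a constant with $\kappa s\geq1$ and $(1-\kappa)s\geq2p+6$. For $0\le a\le p$ and $z,z'\in\LL$, put
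\[
[z,z']_a=z\theta^{4a+3}+z'\theta^{4a+5}.
\]
Let $\beta=(\beta_1,\dots,\beta_\ell)$ be a basis of $\LL$ over $\fq$. Let $\Phi(u)$ be the vector with the following coordinates, where $1\le a\le p$, $1\le i\le\ell$ and $0\le j<h$:
\[
[\beta_i,P_a(\beta_i)]_a,\qquad[\phi_a(u)_j,\psi_a(u)_j]_a,\qquad[\vartheta^j,\zeta_j]_0,\qquad[\zeta'_j,\eta_j]_0.
\]
For $u\in\LL^k$, the support of $\Phi(u)$ is the direct sum of the spans of the coordinates with subscripts $0,1,\dots,p$.

For $a\ge1$ the span has dimension at least $\ell$, with equality if and only if the $a$-th equation in \eqref{eq:twisted} holds. For $a=0$ it has dimension at least $h$, with equality if and only if each $[\zeta_j',\eta_j]_0$ is an $\fq$-linear combination of the elements $[\vartheta^i,\zeta_i]_0$. When \eqref{eq:twisted} holds, the coefficients of this combination must form the $j$-th column of $Z'$, and the condition is $Y=ZZ'$. Therefore
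\begin{equation}\label{eq:equiv}
\text{the formula is satisfiable}\iff\wt(\Phi(u))\le p\ell+h\text{ for some }u\in\LL^k.
\end{equation}

\emph{Step 3: forcing $u$ into $\LL^k$.} The map $\Phi$ is $\LL$-affine, so it extends to an $\fqm$-affine map on $\fqm^k$. Let $\Gamma$ be a generator matrix of a Gabidulin code of length $\ell$ and dimension $k$ over $\LL$. Its minimum distance is $\ell-k+1>h$. Define
\[
e(u)=\bigl(\beta,\ \theta\beta,\ u\Gamma,\ \theta u\Gamma,\ \Phi(u)\bigr),\qquad t=(p+2)\ell+h.
\]
The vectors $e(u)$, for $u\in\fqm^k$, form a coset $w+\C$ of a code of dimension $k$. If $u\in\LL^k$, then the support of $e(u)$ is the direct sum of $\LL$, $\theta\LL$ and the support of $\Phi(u)$. So $\wt(e(u))=2\ell+\wt(\Phi(u))$.

Now suppose that $u\notin\LL^k$. Let $E=\{0,1,3,5,\dots,4p+5\}$, and let $A$ be the $\LL$-span of the $\theta^i$ with $i\in E$. If $z\in A$, then $\theta z$ has degree at most $4p+6<s$ in $\theta$, so no reduction takes place. The only consecutive elements of $E$ are $0$ and $1$. Hence $z\in A$ and $\theta z\in A$ together imply $z\in\LL$.

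It follows that there are $\epsilon\in\{0,1\}$ and an $\LL$-linear map $\lambda:\fqm\to\LL$ with $\lambda(A)=0$ and $\lambda(\theta^\epsilon u)\ne0$, where $\lambda$ acts coordinatewise. Then $\lambda(\theta^\epsilon u\Gamma)=\lambda(\theta^\epsilon u)\Gamma$ is a nonzero word of the Gabidulin code. So the image of the support of $e(u)$ under $\lambda$ has dimension greater than $h$. The constant coordinates $\beta_i$, $\theta\beta_i$ and $[\beta_i,P_a(\beta_i)]_a$ span a subspace of $A\subseteq\ker\lambda$ of dimension $(p+2)\ell$. Thus $\wt(e(u))>t$.

Together with \eqref{eq:equiv}, this shows that $d(w,\C)\le t$ if and only if the formula is satisfiable.

\smallskip
\emph{Step 4: the parameters.} The length of $\C$ is
\[
4\ell+p(\ell+h)+2h\le(2p+6)\ell\le(1-\kappa)m,
\]
and $k\le\ell\le\kappa m$. Append $\lfloor\kappa m\rfloor-k$ unconstrained coordinates to $\C$, then zero coordinates until the length is $m$, and extend $w$ by zeros. This does not change $d(w,\C)$. Finally $m=s\ell=O(h\log h)\le N^{1/2+o(1)}$. An algorithm with running time $2^{O(m^{2-\varepsilon})}$ would therefore decide satisfiability in time $2^{o(N)}$.
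\end{proof}

\subsection*{Comparison}

The reductions of \cite{GZ} multiply the coordinates of a Hamming-metric code by random elements of $\fqm$. Theorem \ref{th:approx} follows that plan, with an explicit subspace in place of each random element. Those reductions preserve the length and the weight, so they give neither hardness for a fixed weight nor a lower bound above $2^{O(n)}$. Theorems \ref{th:fixed} and \ref{th:eth} provide both. Theorem \ref{th:mrd} and Corollary \ref{cor:gab} are rank-metric counterparts of the hardness of recognising MDS codes \cite{Vardy} and of decoding Reed--Solomon codes \cite{GV}. A connection between Sidon spaces and MinRank appears earlier in \cite{RLT}, where it is used to design a cryptosystem.

\begin{remark}
All our results concern the worst case, and say nothing about the random instances used in cryptography. In Theorem \ref{th:eth} the weight $t$ is proportional to $m$. We do not know whether the exponent $tm$ is optimal when $n=m$ and $t$ is of order $\sqrt m$, or whether Theorem \ref{th:eth} holds for \textsc{Rank Distance}.
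\end{remark}

\end{document}
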